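\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lb}{lb}
\newcommand{\Nwf}{\mathcal{N}}
\newcommand{\Mwf}{\mathcal{M}}
\newcommand{\Awf}{\mathcal{A}}
\newcommand{\Bwf}{\mathcal{B}}
\newcommand{\Xwf}{\mathcal{X}}
\newcommand{\Ywf}{\mathcal{Y}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\Por}{\mathbb{P}}
\newcommand{\Eor}{\mathbb{E}}
\newcommand{\Qnm}{\dot{\mathbb{Q}}}
\newcommand{\kan}{\kappa_{an}}
\newcommand{\kcn}{\kappa_{cn}}
\newcommand{\kb}{\kappa_{b}}
\newcommand{\knm}{\kappa_{nm}}
\newcommand{\kct}{\kappa_{ct}}
\newcommand{\bv}[1]{\llbracket #1\rrbracket}

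\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{context}[theorem]{Context}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{The left side of Cicho\'n's diagram by erasing coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using Boolean endomorphisms in place of ultrafilter limits, we give a short proof, from weaker hypotheses, of the theorem of Goldstern, Mej\'ia and Shelah that a ccc poset can force
$\aleph_1<\add(\Nwf)<\cov(\Nwf)<\bfrak<\non(\Mwf)<\cov(\Mwf)=\cfrak$.
\end{abstract}

\maketitle

\section{Introduction}

How can one make every small set of reals meager without making every small family of functions bounded? And how can one do so while the real line remains hard to cover by meager sets? These questions concern three cardinals: $\non(\Mwf)$, the least size of a non-meager set; $\bfrak$, the least size of a subset of $\omega^\omega$ with no bound in the eventual order $\le^*$; and $\cov(\Mwf)$, the least number of meager sets that cover the line. With their relatives for the ideal $\Nwf$ of null sets, they appear in Cicho\'n's diagram, where an arrow stands for $\le$ (see \cite{BJ}):
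\[
\begin{array}{ccccccccccc}
&&\cov(\Nwf)&\to&\non(\Mwf)&\to&\cof(\Mwf)&\to&\cof(\Nwf)&\to&\cfrak\\
&&&&\uparrow&&\uparrow&&&&\\
&&\big\uparrow&&\bfrak&\to&\dfrak&&\big\uparrow&&\\
&&&&\uparrow&&\uparrow&&&&\\
\aleph_1&\to&\add(\Nwf)&\to&\add(\Mwf)&\to&\cov(\Mwf)&\to&\non(\Nwf)&&
\end{array}
\]
Goldstern, Mej\'ia and Shelah \cite{GMS} forced
\[
\aleph_1<\add(\Nwf)<\cov(\Nwf)<\bfrak<\non(\Mwf)<\cov(\Mwf)=\cfrak
\]
with prescribed values, the last of which may be singular. The hard part is to keep $\bfrak$ small. For this they take ultrafilter limits of countable $\Delta$-systems of conditions, and they use the Engelking--Kar\l owicz theorem to make a small number of ultrafilters suffice.

Goldstern, Kellner and Shelah \cite{GKS} adapted the construction to ground models of GCH, as the first step towards Cicho\'n's maximum. General accounts of the method are given in \cite{CMU,Mej}, and a recent application in \cite{CGMY}. Brendle, Cardona and Mej\'ia \cite{BCM} avoid the Engelking--Kar\l owicz theorem and most of the cardinal arithmetic when the value of $\cov(\Mwf)$ is regular, and they also separate $\cov(\Mwf)$ from $\cfrak$. They use a matrix iteration and build a matrix of ultrafilters for each uniform $\Delta$-system.

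The proof below works with one condition at a time and deletes its coordinates one by one. It needs no $\Delta$-systems, no limits of conditions, no Engelking--Kar\l owicz theorem, and no complete subforcings other than the initial segments of the iteration. It yields the full theorem of \cite{GMS}, and the only cardinal arithmetic it assumes is the equation used for bookkeeping (Main Theorem~\ref{main}).

\section{Informal overview}

\subsection{The obstacle}
As in \cite{GMS}, write $\kan\le\kcn\le\kb\le\knm\le\kct$ for the intended values of $\add(\Nwf)$, $\cov(\Nwf)$, $\bfrak$, $\non(\Mwf)$ and $\cfrak$. The usual plan is to add Cohen reals and then iterate pieces of amoeba, random, Hechler and eventually different forcing, of sizes below $\kan$, $\kcn$, $\kb$ and $\knm$ respectively. Classical results give all the required inequalities except $\bfrak\le\kb$. The trouble is that a piece of eventually different forcing may bound an unbounded family (see \cite{Paw}), although the whole forcing does not \cite{Mi}.

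Here is an example. For Cohen reals $c_\eta\in2^\omega$, let $f_\eta(n)$ be the first $j\ge n$ with $c_\eta(j)=1$, and let $x_\eta(n)\in\omega$ code the block $c_\eta\restriction[n,2n)$. Force a real $e$ that is required to be eventually different from the $x_\eta$ and from nothing else. Then $e(n)$ codes a block of zeros for infinitely many $n$. Each $c_\eta$ has a $1$ in $[n,2n)$ for all but finitely many of these $n$, so the $f_\eta$ become bounded. To prevent this, $e$ should also avoid the function that $x_\eta$ would be if $c_\eta$ were eventually zero.

\subsection{Erasing a coordinate}
We make such substitutions available for arbitrary names. For each iterand of size ${<}\kb$, at a coordinate $\xi$, and each of its conditions $q$, we construct an endomorphism of the complete Boolean algebra of the iteration that sends ``$q$ is in the generic filter at $\xi$'' to $1$. We call it an \emph{eraser}. It need not preserve infinite joins, so it may turn a name for a function into a name for a partial function. Eventually different forcing can avoid partial functions just as well, so we close its set of side conditions under all erasers. The set stays small, because each name is moved by fewer than $\kb$ erasers.

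Now suppose that $p$ forces $\dot g$ to bound $\dot f_\eta$, where $\eta$ lies outside a certain small set $H$ determined by $\dot g$. Starting from the top, we erase those coordinates of $p$ that carry a small iterand and lie outside $H$. This does not change $\dot g$. When we reach $\eta$, the values of $\dot f_\eta$ become infinite, which is absurd.

\subsection{Sources of the ideas}
The plan of closing the eventually different iterands under operations that are built along with the iteration comes from \cite{GMS}, and has a precursor in \cite{Sh}. Lemma~\ref{finite} takes the place of Miller's compactness argument \cite{Mi}. The requirement that few erasers move a given name resembles the small histories used with automorphisms in \cite{GKMS} to preserve splitting families. The erasers themselves come from Sikorski's extension theorem \cite{Si}.

\section{Background on preservation properties}\label{background}

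This section collects the classical facts that handle the cardinals other than $\bfrak$. They are also the starting point of \cite{GMS}.

\begin{context}
The symbol $\sqsubset$ denotes one of the following relations between spaces $\Xwf$ and $\Ywf$.
\begin{enumerate}[(1)]
\item $x\in^*\psi$ iff $\forall^\infty n\ x(n)\in\psi(n)$. Here $\Xwf=\omega^\omega$, and $\Ywf$ is the set of $\psi:\omega\to[\omega]^{<\omega}$ such that $\exists k\,\forall n\ |\psi(n)|\le n^{k+1}$.
\item $x\pitchfork y$ iff $\forall^\infty n\ x\restriction J_n\ne y\restriction J_n$. Here $\Xwf=\Ywf=2^\omega$, and the $J_n$ are consecutive intervals of length $2^{n+1}$.
\item $x\ne^*y$ iff $\forall^\infty n\ x(n)\ne y(n)$. Here $\Xwf=\Ywf=\omega^\omega$.
\end{enumerate}
Say that $y$ \emph{bounds} $x$ if $x\sqsubset y$. Each $y$ bounds only a meager set. Let $\bfrak_\sqsubset$ be the least size of a subset of $\Xwf$ with no common bound, and let $\dfrak_\sqsubset$ be the least size of a subset of $\Ywf$ that contains a bound for every $x\in\Xwf$.
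\end{context}

We have $\bfrak_{\in^*}=\add(\Nwf)$, $\bfrak_{\ne^*}=\non(\Mwf)$ and $\dfrak_{\ne^*}=\cov(\Mwf)$; see \cite[2.3.9, 2.4.1, 2.4.7]{BJ}. Also $\cov(\Nwf)\le\bfrak_\pitchfork$, because $\{y: x\pitchfork y\}$ has measure one for every $x$.

Let $\theta$ be regular and uncountable. A poset is \emph{$\theta$-$\sqsubset$-good} if for each name $\dot y$ for a member of $\Ywf$ there is a nonempty $W\subseteq\Ywf$ of size ${<}\theta$ such that $\Vdash x\not\sqsubset\dot y$ whenever $x\in\Xwf$ has no bound in $W$. Here $W$ and $x$ are in the ground model.

\begin{theorem}[{\cite{JS,Br,Ka}; see \cite[Sections 6.4 and 6.5]{BJ}}]\label{good}
\leavevmode
\begin{enumerate}[\rm(a)]
\item Every ccc poset of size ${<}\theta$ is $\theta$-$\sqsubset$-good.
\item Every $\sigma$-centered poset is $\theta$-$\in^*$-good and $\theta$-$\pitchfork$-good.
\item Every subalgebra of the random algebra is $\theta$-$\in^*$-good.
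\item A finite support iteration of ccc $\theta$-$\sqsubset$-good posets is $\theta$-$\sqsubset$-good.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{goodcor}
A finite support iteration of ccc $\theta$-$\sqsubset$-good posets that begins with $\theta$ Cohen iterands forces $\bfrak_\sqsubset\le\theta\le\dfrak_\sqsubset$.
\end{corollary}

\begin{proof}
Write $V_\alpha$ for the $\alpha$-th intermediate model. For $\eta<\theta$, let $x_\eta\in\Xwf\cap V_{\eta+1}$ be Cohen over $V_\eta$. In $V_\theta$ the rest of the iteration is good. The set $W$ that goes with a name $\dot y$ is included in some $V_\gamma$ with $\gamma<\theta$, so $\Vdash x_\eta\not\sqsubset\dot y$ for $\gamma\le\eta<\theta$. Thus each $y$ in the final model bounds $x_\eta$ for fewer than $\theta$ values of $\eta$. Both inequalities follow, since $\theta$ is regular.
\end{proof}

\section{Iterations with erasers}\label{erasers}

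In this section and the next, $\kb$ is a regular uncountable cardinal, and \emph{almost all} means all but fewer than $\kb$. Homomorphisms of Boolean algebras preserve $0$, $1$ and the finite operations; they need not be injective or complete.

We consider finite support iterations $\langle\Por_\alpha,\Qnm_\alpha\rangle_{\alpha<\delta}$ in which $\Qnm_\alpha$ names a ccc preorder on a nonempty set $Q_\alpha$ of the ground model. Passing to a dense set, we take $\Por_\alpha$ to consist of \emph{all} finite functions $p$ with $\dom p\subseteq\alpha$ and $p(\xi)\in Q_\xi$. Thus $p'\le p$ iff $\dom p'\supseteq\dom p$ and $p'\restriction\xi\Vdash p'(\xi)\le p(\xi)$ for all $\xi\in\dom p$.

Let $\Bwf_\alpha$ be the Boolean completion of $\Por_\alpha$. We regard these algebras as an increasing chain of complete subalgebras. For $r\in Q_\alpha$, let $[\alpha,r]\in\Bwf_{\alpha+1}$ be the Boolean value of ``$r$ is in the generic filter on $\Qnm_\alpha$''. In Boolean expressions a condition $p$ stands for its image in the completion, which is the nonzero element
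\[
\bigwedge_{\alpha\in\dom p}[\alpha,p(\alpha)].
\]
For finite $u\subseteq Q_\alpha$, let $\lb_\alpha(u)=\bv{u\text{ has a lower bound in }\Qnm_\alpha}\in\Bwf_\alpha$. By the definition of a two-step iteration, every $b\in\Bwf_\alpha$ satisfies
\begin{equation}\label{twostep}
b\wedge\bigwedge_{r\in u}[\alpha,r]=0\iff b\wedge\lb_\alpha(u)=0.
\end{equation}
In particular, $\bigwedge_{r\in u}[\alpha,r]\le\lb_\alpha(u)$.

\begin{definition}
A \emph{$\Bwf_\alpha$-matrix} is a map $x:\omega\times\omega\to\Bwf_\alpha$ such that $x(n,k)\wedge x(n,k')=0$ for $k\ne k'$. It names the partial function $x^G=\{(n,k):x(n,k)\in G\}$, where $G\subseteq\Bwf_\alpha$ is generic.

For a set $X$ of $\Bwf_\alpha$-matrices, $\Eor(X)$ names the following order on the ground model set $\omega^{<\omega}\times[X]^{<\omega}$:
\[
(t,F')\le(s,F)\iff t\supseteq s,\quad F'\supseteq F,\quad\text{and}\quad (t\smallsetminus s)\cap x^G=\varnothing\text{ for all }x\in F.
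\]
\end{definition}

Conditions with the same stem $s$ form a centered set, so $\Eor(X)$ is $\sigma$-centered. A condition forbids only finitely many values at each place. Hence the generic stems form a total function $e\in\omega^\omega$, and by density $e\cap x^G$ is finite for every $x\in X$.

If $\pi$ is an endomorphism and $x$ is a matrix, then $\pi\circ x$ is a matrix. Say that $X$ is \emph{closed under $\pi$} if $\pi\circ x\in X$ for all $x\in X$. In that case $\pi$ acts on the conditions $r=(s,F)$ by
\[
\pi r=(s,\{\pi\circ x:x\in F\}).
\]

\begin{lemma}\label{finite}
Let $\Qnm_\alpha=\Eor(X)$, where $X$ is closed under an endomorphism $\pi$ of $\Bwf_\alpha$. Then $\pi(\lb_\alpha(u))=\lb_\alpha(\{\pi r:r\in u\})$ for every finite $u\subseteq Q_\alpha$.
\end{lemma}

\begin{proof}
If two stems in $u$ are incomparable, both sides are $0$. Otherwise let $t$ be the union of the stems. Then $u$ has a lower bound iff $(t,\bigcup_{(s,F)\in u}F)$ is one, so
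\[
\lb_\alpha(u)=\bigwedge\{\neg x(n,t(n)):(s,F)\in u,\ x\in F,\ |s|\le n<|t|\}.
\]
This is a finite Boolean expression, so $\pi$ commutes with it.
\end{proof}

Call $\eta$ a \emph{Cohen coordinate} if $\Qnm_\eta$ is $2^{<\omega}$ ordered by extension. For such $\eta$, let $\dot c_\eta$ name the generic real, and put $\dot f_\eta(n)=\min\{j\ge n:\dot c_\eta(j)=1\}$.

\begin{definition}\label{deferasers}
An \emph{iteration with erasers} of length $\delta$ consists of
\begin{enumerate}[(i)]
\item an iteration as above and a partition $\delta=C\cup S$, such that $|Q_\alpha|<\kb$ for $\alpha\in C$, and $\Qnm_\alpha=\Eor(X_\alpha)$ for $\alpha\in S$, where $X_\alpha$ is a set of $\Bwf_\alpha$-matrices;
\item an endomorphism $\pi_i$ of $\Bwf_\delta$ for each index $i\in I=\{(\xi,q):\xi\in C,\ q\in Q_\xi\}$.
\end{enumerate}
We require the following.
\begin{enumerate}[(E1)]
\item $\pi_{\xi,q}$ is the identity on $\Bwf_\xi$, and $\pi_{\xi,q}[\xi,q]=1$. If $\xi$ is a Cohen coordinate, then $\pi_{\xi,q}[\xi,q^\frown0^l]=1$ for all $l<\omega$.
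\item For $\alpha\in S$ and $i\in I$, the set $X_\alpha$ is closed under $\pi_i$, and $\pi_i[\alpha,r]\ge[\alpha,\pi_ir]$ for all $r\in Q_\alpha$.
\item For each $b\in\Bwf_\delta$, we have $\pi_i(b)=b$ for almost all $i\in I$.
\end{enumerate}
\end{definition}

\begin{mainlemma}\label{mainlemma}
In an iteration with erasers of length $\delta$, let $\dot g$ be a $\Por_\delta$-name for a member of $\omega^\omega$. Then $\Vdash\dot f_\eta\not\le^*\dot g$ for almost all Cohen coordinates $\eta$.
\end{mainlemma}

\begin{proof}
There is a set $H\subseteq C$ of size ${<}\kb$ such that every $\pi_{\xi,q}$ with $\xi\notin H$ fixes all the elements
\[
\bv{\dot g(n)=k}\quad(n,k<\omega)\qquad\text{and}\qquad[\zeta,r]\quad(\zeta\in H,\ r\in Q_\zeta).
\]
Indeed, start with the empty set and, $\omega$ times, add every $\xi$ for which some $\pi_{\xi,q}$ moves one of the elements listed so far. By (E3) and the regularity of $\kb$, the result has size ${<}\kb$.

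Let $\eta\notin H$ be a Cohen coordinate, and suppose that some condition forces $\dot f_\eta\le^*\dot g$. Then there are $m<\omega$ and $p\in\Por_\delta$ with $\eta\in\dom p$ such that
\begin{equation}\label{bound}
p\wedge\bv{\dot g(n)=k}\le\bv{\dot f_\eta(n)\le k}\qquad\text{for all }n\ge m\text{ and }k<\omega.
\end{equation}
Fix $m$, and among all such $p$ choose one with $|\dom p|$ least.

Let $\xi$ be the largest element of $(\dom p\cap C)\smallsetminus H$, so $\xi\ge\eta$, and let $\pi=\pi_{\xi,p(\xi)}$. Define a condition $p'$ with domain $\dom p\smallsetminus\{\xi\}$ by
\[
p'(\alpha)=p(\alpha)\ \text{ for }\alpha\in C,\qquad p'(\alpha)=\pi(p(\alpha))\ \text{ for }\alpha\in S.
\]
We have $p'\le\pi(p)$ in $\Bwf_\delta$, as we check one coordinate at a time. At $\xi$, (E1) gives $\pi[\xi,p(\xi)]=1$. At $\alpha\in S$, use (E2). Every other $\alpha\in\dom p$ is below $\xi$ or in $H$, so $\pi$ fixes $[\alpha,p(\alpha)]$. Applying $\pi$ to \eqref{bound} therefore gives
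\begin{equation}\label{erased}
p'\wedge\bv{\dot g(n)=k}\le\pi\bv{\dot f_\eta(n)\le k}\qquad\text{for all }n\ge m\text{ and }k<\omega.
\end{equation}

If $\xi>\eta$, then $\bv{\dot f_\eta(n)\le k}$ lies in $\Bwf_\xi$ and is fixed by $\pi$. So $p'$ satisfies \eqref{bound} and has $\eta$ in its domain, against the minimality of $p$.

Hence $\xi=\eta$. Put $q=p(\eta)$ and $n=\max\{m,|q|\}$. For each $k$, the element $\bv{\dot f_\eta(n)\le k}$ is disjoint from $[\eta,q^\frown0^{k+1}]$, which $\pi$ sends to $1$. So for this $n$ the right side of \eqref{erased} is $0$ for every $k$. Since $\bigvee_k\bv{\dot g(n)=k}=1$, we get $p'=0$, which is impossible for a condition.
\end{proof}

\section{A method to construct erasers}\label{construct}

One iteration with erasers \emph{extends} a shorter one if it continues the iteration and the partition, and each old eraser is the restriction of the new eraser with the same index. There is nothing to construct at length $0$.

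Successor and limit steps both use the next lemma. Its case $R=\varnothing$ is Sikorski's extension theorem \cite{Si} for maps into $\Bwf$, and the proof is the known Boolean-valued proof of that theorem (cf.\ \cite{Bell}).

\begin{lemma}\label{sikorski}
Let $\Awf$ be a subalgebra of a complete Boolean algebra $\Bwf$, let $\pi:\Awf\to\Bwf$ be a homomorphism, and let $a_r,b_r\in\Bwf$ for $r\in R$. Assume that, for all $b\in\Awf$ and finite $u\subseteq R$,
\[
b\wedge\bigwedge_{r\in u}b_r=0\quad\text{implies}\quad\pi(b)\wedge\bigwedge_{r\in u}a_r=0.
\]
Then $\pi$ extends to an endomorphism $\pi^+$ of $\Bwf$ with $\pi^+(b_r)\ge a_r$ for all $r\in R$.
\end{lemma}

\begin{proof}
If $G\subseteq\Bwf$ is generic, the set $\{b\in\Awf:\pi(b)\in G\}\cup\{b_r:a_r\in G\}$ has the finite intersection property, by the assumption. Let $\dot U$ name an ultrafilter on the ground model algebra $\Bwf$ that includes this set; it need not be generic. Put $\pi^+(b)=\bv{\check b\in\dot U}$. This is an endomorphism, and $\pi^+(b_r)\ge a_r$. For $b\in\Awf$ we have $\pi^+(b)\ge\pi(b)$ and $\pi^+(\neg b)\ge\pi(\neg b)$, so $\pi^+(b)=\pi(b)$.
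\end{proof}

\begin{lemma}\label{generators}
Condition {\rm(E3)} holds provided that, for each $\alpha<\delta$ and $r\in Q_\alpha$, we have $\pi_i[\alpha,r]\ge[\alpha,r]$ for almost all $i$.
\end{lemma}

\begin{proof}
Given $b\in\Bwf_\delta$, choose a maximal antichain $A\subseteq\Por_\delta$ each of whose members is below $b$ or below $\neg b$. As $A$ is countable and conditions are finite, almost all $i$ satisfy $\pi_i(p)\ge p$ for every $p\in A$. For these $i$ we get $\pi_i(b)\ge\bigvee\{p\in A:p\le b\}=b$, and likewise $\pi_i(\neg b)\ge\neg b$. Hence $\pi_i(b)=b$.
\end{proof}

\begin{lemma}[Successor step]\label{successor}
Let an iteration with erasers of length $\alpha$ be given, and let $\Qnm_\alpha$ be either
\begin{enumerate}[\rm(a)]
\item $\Eor(X_\alpha)$, where $X_\alpha$ is a set of $\Bwf_\alpha$-matrices closed under all the given erasers, or
\item a name for a ccc preorder on a nonempty set $Q_\alpha$ of size ${<}\kb$.
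\end{enumerate}
Then there is an extension of length $\alpha+1$ with last iterand $\Qnm_\alpha$, where $\alpha\in S$ in case {\rm(a)} and $\alpha\in C$ in case {\rm(b)}.
\end{lemma}

\begin{proof}
Suppose that $\pi$ is an endomorphism of $\Bwf_\alpha$, that $R\subseteq Q_\alpha$, and that elements $a_r\in\Bwf_{\alpha+1}$ satisfy
\begin{equation}\label{criterion}
\bigwedge_{r\in u}a_r\le\pi(\lb_\alpha(u))\qquad\text{for all finite }u\subseteq R.
\end{equation}
If $b\in\Bwf_\alpha$ is disjoint from $\bigwedge_{r\in u}[\alpha,r]$, then $\pi(b)$ is disjoint from $\pi(\lb_\alpha(u))$ by \eqref{twostep}. So Lemma~\ref{sikorski} extends $\pi$ to an endomorphism of $\Bwf_{\alpha+1}$ with $\pi[\alpha,r]\ge a_r$ for all $r\in R$.

In case (a), extend each $\pi_i$ using $R=Q_\alpha$ and $a_r=[\alpha,\pi_ir]$. Lemma~\ref{finite} gives \eqref{criterion}, and the extensions satisfy (E2) at $\alpha$. A condition $r\in Q_\alpha$ involves only countably many elements of $\Bwf_\alpha$. So for almost all $i$ we have $\pi_ir=r$, and hence $\pi_i[\alpha,r]\ge[\alpha,r]$.

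In case (b), there are fewer than $\kb$ values $\lb_\alpha(u)$, so almost all the given $\pi_i$ fix all of them. Extend these $\pi_i$ using $R=Q_\alpha$ and $a_r=[\alpha,r]$, and extend the others using $R=\varnothing$. To obtain the new eraser $\pi_{\alpha,q}$, extend the identity of $\Bwf_\alpha$ using $a_r=1$, with $R=\{q^\frown0^l:l<\omega\}$ if $\alpha$ is a Cohen coordinate and $R=\{q\}$ otherwise. Here $\lb_\alpha(u)=1$ for all finite $u\subseteq R$, so \eqref{criterion} holds, and we get (E1). There are fewer than $\kb$ new indices, so again $\pi_i[\alpha,r]\ge[\alpha,r]$ for almost all $i$.

The remaining instances of (E1) and (E2) are inherited, or hold because the new erasers are the identity on $\Bwf_\alpha$. For the same reasons each $[\beta,r]$ with $\beta<\alpha$ is fixed by almost all $\pi_i$. Lemma~\ref{generators} now gives (E3).
\end{proof}

\begin{lemma}[Limit step]\label{limit}
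Let $\delta$ be a limit ordinal. A sequence of iterations with erasers, one of each length $\alpha<\delta$ and each extending the earlier ones, has a common extension of length $\delta$.
\end{lemma}

\begin{proof}
Let $\Por_\delta$ be the direct limit. The erasers with a given index $i$ combine to an endomorphism of the subalgebra $\bigcup_{\alpha<\delta}\Bwf_\alpha$ of $\Bwf_\delta$. Extend it to $\Bwf_\delta$ by Lemma~\ref{sikorski} with $R=\varnothing$. Conditions (E1) and (E2) are inherited. An element $[\alpha,r]$ is fixed by almost all $\pi_{\xi,q}$ with $\xi\le\alpha$, by (E3) at length $\alpha+1$, and by all those with $\xi>\alpha$, by (E1). So Lemma~\ref{generators} gives (E3).
\end{proof}

\section{Proof of the main result}

\begin{maintheorem}\label{main}
Suppose that $\kan\le\kcn\le\kb\le\knm$ are regular and uncountable, and that $\kct\ge\knm$ is a cardinal with $\kct^{<\knm}=\kct$. Then some ccc poset forces
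\[
\add(\Nwf)=\kan,\quad\cov(\Nwf)=\kcn,\quad\bfrak=\kb,\quad\non(\Mwf)=\knm,\quad\cov(\Mwf)=\cfrak=\kct.
\]
\end{maintheorem}

This includes \cite[Main Theorem 6.1]{GMS}. That theorem has the same conclusion, and assumes in addition that $\bfrak=\dfrak=\kb$ in the ground model, that $\knm^{\aleph_0}=\knm<\kct$, and that $\kct\le2^\chi$ for some $\chi=\chi^{\aleph_0}$ with $\kb\le\chi\le\knm$.

\begin{proof}
Using Lemmas \ref{successor} and \ref{limit}, we build an iteration with erasers of length $\delta=\kct+\kct$ (ordinal sum). By K\"onig's theorem, $\cf(\delta)\ge\knm$. Every $Q_\alpha$ will have size ${<}\knm$, so $|\Bwf_\alpha|\le\kct^{\aleph_0}=\kct$ for all $\alpha\le\delta$. The first $\kct$ coordinates are Cohen coordinates.

A \emph{task over $\Bwf_\beta$} is a pair $(j,Z)$, where $j\in\{an,cn,b,nm\}$ and $Z$ is a set of fewer than $\kappa_j$ many $\Bwf_\beta$-matrices that name total functions. There are at most $\kct^{<\knm}=\kct$ tasks over each $\Bwf_\beta$. By the usual bookkeeping, we assign to each $\alpha\in[\kct,\delta)$ a task over $\Bwf_\alpha$, so that every task over any $\Bwf_\beta$ with $\beta<\delta$ is assigned at some stage. Let $(j,Z)$ be the task at $\alpha$.

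\emph{Case $j\in\{an,cn,b\}$.} Put $\nu=|Z|+\aleph_0<\kappa_j\le\kb$. In the $\Por_\alpha$-extension, take an elementary submodel $N$ of size $\nu$ of a large enough $H(\lambda)$ that contains the reals named in $Z$. Intersect with $N$ the amoeba, random or Hechler forcing, respectively. Let $\Qnm_\alpha$ name this poset, presented as a preorder on $Q_\alpha=\nu$ by means of a surjection, and apply Lemma~\ref{successor}(b). By elementarity the poset is ccc; it is a subalgebra of the random algebra (without $0$) if $j=cn$, and it is $\sigma$-centered if $j=b$. Its generic filter is generic over $N$. So it adds, respectively, a null set including all null sets coded in $Z$, a real outside all null sets coded in $Z$, or a $\le^*$-bound for the reals named in $Z$.

\emph{Case $j=nm$.} Let $X_\alpha$ be the closure of $Z$ under the erasers of $\Bwf_\alpha$. By (E3), each matrix is fixed by almost all erasers, so it has fewer than $\kb\le\knm$ images. Since $\knm$ is regular and uncountable, $|X_\alpha|<\knm$. Let $\Qnm_\alpha=\Eor(X_\alpha)$ and apply Lemma~\ref{successor}(a). This iterand is $\sigma$-centered, has size ${<}\knm$, and adds a real eventually different from all reals named in $Z$.

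We now compute the cardinals in the $\Por_\delta$-extension. Counting names gives $\cfrak\le\kct$. By the ccc and $\cf(\delta)\ge\knm$, every set of fewer than $\kappa_j$ reals is named by the set $Z$ of some task $(j,Z)$. Hence
\[
\add(\Nwf)\ge\kan,\qquad\cov(\Nwf)\ge\kcn,\qquad\bfrak\ge\kb,\qquad\non(\Mwf)\ge\knm.
\]
By Main Lemma~\ref{mainlemma}, the family $\{f_\eta:\eta<\kb\}$ is unbounded, so $\bfrak\le\kb$. The other inequalities come from Theorem~\ref{good} and Corollary~\ref{goodcor}, as follows.
\begin{itemize}
\item Each iterand has size ${<}\kan$, is $\sigma$-centered, or is a subalgebra of the random algebra. So each is $\kan$-$\in^*$-good, and $\add(\Nwf)\le\kan$.
\item Each iterand has size ${<}\kcn$ or is $\sigma$-centered. So each is $\kcn$-$\pitchfork$-good, and $\cov(\Nwf)\le\kcn$.
\item Each iterand has size ${<}\knm$, so it is $\theta$-$\ne^*$-good for every regular $\theta\in[\knm,\kct]$. Thus $\non(\Mwf)\le\theta\le\cov(\Mwf)$ for all these $\theta$. The least of them is $\knm$ and their supremum is $\kct$, so $\non(\Mwf)\le\knm$ and $\kct\le\cov(\Mwf)\le\cfrak$.\qedhere
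\end{itemize}
\end{proof}

\section{Questions}

\begin{question}
Can a variant of erasers give a short proof of the consistency of
$\aleph_1<\add(\Nwf)<\bfrak<\cov(\Nwf)<\non(\Mwf)<\cov(\Mwf)=\cfrak$?
\end{question}

Kellner, Shelah and T\u{a}nasie \cite{KST} obtained this order with the finitely additive measures of \cite{Sh}. Their iteration uses pieces of random forcing of size at least $\kb$. Compatibility of random conditions is not given by a finite Boolean expression, so the proof of Lemma~\ref{finite} does not apply to them.

\end{document}
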